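\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\ca}{{\mathscr A}}
\newcommand{\cc}{{\mathscr C}}
\newcommand{\ct}{{\mathscr T}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Ch}{{\mathbf{Ch}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title{Enough injectives are not always enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete and cocomplete abelian category, with exact filtered
colimits and an injective cogenerator, in which some unbounded complex has no
injective resolution. Its derived category does not have small Hom-sets, so
the quasi-isomorphisms are not the weak equivalences of any model structure.
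The example also shows that Brown representability can fail in a triangulated
category with coproducts that is generated by a single object.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Spaltenstein \cite{Spa}, unbounded complexes have been shown
to admit K-injective resolutions under increasingly general hypotheses. It
suffices that the abelian category be a Grothendieck category \cite{AJS,Ser},
or that it have enough injectives and exact products \cite{BN}, or enough
injectives and products of finite cohomological dimension \cite{CNPS}.
Positselski and \v S\v tov\'\i\v cek \cite{PS} constructed K-projective
resolutions in locally presentable abelian categories with a projective
generator, and proved that the derived category of any locally presentable
abelian category has small Hom-sets. This raises the question whether enough
injectives suffice as soon as all limits and colimits exist. In this note we
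show that they do not.

The question has come up in several forms. Christensen and Hovey \cite{CH}
attach to a projective class in a bicomplete abelian category a candidate
model structure on unbounded complexes, and they establish the axioms under
additional hypotheses; the injective version is treated in \cite{CNPS}.
Gillespie \cite{Gil} asked whether a complete cotorsion pair induces complete
cotorsion pairs on complexes. A positive answer for hereditary pairs in
bicomplete abelian categories was stated in \cite{YD}, and it would give
K-injective resolutions whenever there are enough injectives. However, Herbera,
Pitsch, Saor\'\i n and Virili \cite{HPSV} showed that the construction used
there can fail, as can several others. To our knowledge it has remained
undecided whether the resolutions themselves always exist.

A related question concerns Brown representability. The standard theorems
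\cite{Fra,Kra,Nee} require a set of generators that are small or perfect in a
suitable sense, and in \cite{HPS} representability is an axiom separate from
generation. In the counterexamples of Modoi and \v S\v tov\'\i\v cek \cite{MS},
the obstruction is that there is no generating set at all. We shall see that a
generating set does not suffice.

Our method is that of Casacuberta and Neeman \cite{CN}. They observed that a
Bousfield localization would force the derived category to have small Hom-sets.
They then ruled this out for Freyd's category of modules over a polynomial ring
with one variable for each ordinal \cite[Chapter~6, Exercise~A]{Fre}, where the
trivial module has a proper class of self-extensions. With enough injectives
every Ext group is small, so the proper class has to be placed elsewhere. We
arrange that the Ext groups out of a trivial object grow with the degree, and
we use an unbounded complex to continue this growth through all the ordinals.
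The outcome is an abelian category $\ca$, constructed without any large-cardinal
hypothesis, with the following properties.

\begin{enumerate}[\upshape (i)]
\item
The category $\ca$ has small Hom-sets, is complete and cocomplete, satisfies
[AB5], and has an injective cogenerator $E$.
\item
There is a bounded above complex $Y$, with zero differential, which is
isomorphic in $\D(\ca)$ neither to a complex of injectives nor to a
K-injective complex. In particular, Gillespie's question has a negative answer
for bicomplete abelian categories, even for hereditary pairs.
\item
There is a proper class of morphisms in $\D(\ca)$ from a simple object of $\ca$
to~$Y$. Hence no model structure on the category of complexes has the
quasi-isomorphisms as its weak equivalences.
\item
Let $\ct$ be the opposite of the colocalizing subcategory of $\K(\ca)$
generated by $E$. Then $\ct$ has small Hom-sets and coproducts and is generated
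by one object, but it does not satisfy Brown representability. It does not even
have countable products.
\end{enumerate}

\section{Construction and proof}

Fossum, Griffith and Reiten \cite{FGR} studied the trivial extension of an
abelian category by an endofunctor. Our category is the trivial extension of
vector spaces by the double dual, and we verify the properties we need
directly. Vector spaces are small unless we say otherwise, complexes are
indexed cohomologically, and $\Sigma$ denotes the shift.

Fix a field $k$ and write $GV=V^{**}$ for a vector space $V$. We shall use
three facts about the $k$-linear functor $G$. It is exact; we therefore regard
$GV'$ as a subspace of $GV$ when $V'\subset V$, and we identify $H^n(GC)$ with
$GH^n(C)$ when $C$ is a complex. It preserves finite dimensions. Finally, by
the Erd\H os--Kaplansky theorem,
\begin{equation}\label{growth}
\dim GV>\dim V\qquad\text{whenever $V$ is infinite-dimensional.}
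\end{equation}

An object of $\ca$ is a vector space $M$ together with a linear map
$c_M\colon M\la GM$ such that $G(c_M)\circ c_M=0$. A morphism $f\colon M\la N$
is a linear map with $c_N\circ f=Gf\circ c_M$. We put $sM=\ker c_M$. Since $G$
is exact,
\begin{equation}\label{image}
c_M(M)\subset\ker G(c_M)=G(sM).
\end{equation}
We call $M$ \textit{trivial} if $c_M=0$, and we view any vector space $V$ as a
trivial object. Then $\Hom_\ca(V,M)=\Hom_k(V,sM)$.

For a vector space $V$, let $J(V)=V\oplus GV$, with inclusion
$\iota\colon V\la J(V)$ and projection $\pi\colon J(V)\la GV$, and set
$c_{J(V)}=G\iota\circ\pi$. This is an object of $\ca$, because
$c_{J(V)}\circ\iota=0$. We have $sJ(V)=V$, and the maps
\begin{equation}\label{basic}
0\la V\stackrel{\iota}{\la}J(V)\stackrel{\pi}{\la}GV\la 0
\end{equation}
are morphisms of $\ca$ when the two ends are taken to be trivial.

\begin{lemma}\label{category}
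The category $\ca$ is abelian, complete and cocomplete, and it satisfies
{\rm[AB5]}. Each $J(V)$ is injective, every object embeds in some $J(V)$, and
$E=J(k)$ is a cogenerator.
\end{lemma}

\begin{proof}
As $G$ is exact, the linear kernel and cokernel of a morphism inherit structure
maps, and with these they are the kernel and cokernel in $\ca$. A bijective
morphism is invertible. Hence $\ca$ is abelian, and exactness is detected on
underlying vector spaces.

Given a small diagram $(M_i)$ in $\ca$, let $u_i\colon M_i\la L$ be the colimit
of the underlying spaces. Define $c_L$ by $c_Lu_i=G(u_i)c_{M_i}$. Then
\[
G(c_L)\,c_L\,u_i=GG(u_i)\,G(c_{M_i})\,c_{M_i}=0
\]
for all $i$. So $L$ is an object of $\ca$, and it is the colimit there. Thus
$\ca$ is cocomplete and satisfies [AB5].

A linear map $(f,g)\colon M\la V\oplus GV$ is a morphism to $J(V)$ if and only
if $g=G(f)c_M$ and $G(g)c_M=0$. The second equation follows from the first.
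This gives a natural isomorphism
\begin{equation}\label{adjunction}
\Hom_\ca(M,J(V))\cong\Hom_k(M,V).
\end{equation}
It shows that $J(V)$ is injective, and that $E$ is a cogenerator. The morphism
$(1,c_M)\colon M\la J(M)$ is a monomorphism.

By (\ref{adjunction}), the object $J(\prod V_i)$ is a product of the $J(V_i)$.
Given any small family $(M_i)$, write $M_i$ as the kernel of a morphism
$J(V_i)\la J(V_i')$. The kernel of the induced morphism
$\prod J(V_i)\la\prod J(V_i')$ is then a product of the $M_i$. Hence $\ca$ is
complete.
\end{proof}

So $\ca$ lacks at most a generator to be a Grothendieck category. Its Ext
groups are small, and so are the Hom-sets of $\D^+(\ca)$. Splicing the
sequences (\ref{basic}) for $V$, $GV$, $G^2V,\dots$ gives an injective
resolution of $V$, from which we read off
\[
\Ext^n_\ca(k,V)\cong G^nV .
\]
This is the growth referred to in the Introduction.

The finite-dimensional objects of $\ca$ are the finite-dimensional modules over
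$k[\varepsilon]/(\varepsilon^2)$. A well-known dimension count shows that some
unbounded complexes of such modules have no resolution by finite-dimensional
injectives. Thanks to (\ref{growth}), a similar count works in all of $\ca$.

\begin{lemma}\label{count}
There is no complex $I$ of injective objects of $\ca$ such that
$\dim H^n(I)=\aleph_0$ for all $n\le0$.
\end{lemma}

\begin{proof}
The map $c_M\colon M\la G(sM)$ given by (\ref{image}) is natural in $M$. It is
surjective for $M=J(V)$, hence for every retract of some $J(V)$, hence for every
injective $M$. A complex $I$ of injectives therefore fits in a short exact
sequence of complexes of vector spaces
\[
0\la sI\la I\la G(sI)\la0 .
\]
Writing $Q^n=H^n(sI)$, we obtain exact sequences
\[
Q^n\la H^n(I)\la GQ^n\la Q^{n+1}.
\]
Suppose that $\dim H^n(I)=\aleph_0$ for all $n\le0$, and fix such an $n$. If
$Q^n$ were finite-dimensional, then so would be $GQ^n$ and $H^n(I)$. Thus $Q^n$
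is infinite-dimensional, and $\dim GQ^n>\dim Q^n\ge\aleph_0$ by (\ref{growth}).
The kernel of $GQ^n\la Q^{n+1}$ has countable dimension, so
\[
\dim Q^{n+1}\ge\dim GQ^n>\dim Q^n .
\]
Therefore $\dim Q^0>\dim Q^{-1}>\dim Q^{-2}>\cdots$ is an infinite decreasing
sequence of cardinals, which is impossible.
\end{proof}

Let $\Ch(\ca)$ be the category of complexes, $\K(\ca)$ its homotopy category,
and $\D(\ca)$ the Verdier quotient of $\K(\ca)$ by the acyclic complexes.
Objects of $\ca$ are placed in degree zero. From now on $W$ is a vector space
of dimension $\aleph_0$, and $Y$ is the complex of trivial objects
\[
\cdots\stackrel{0}{\la}W\stackrel{0}{\la}W\stackrel{0}{\la}W\la0\la0\la\cdots
\]
whose last nonzero term lies in degree zero. Observe that
$Y\cong W\oplus\Sigma Y$.

A complex $I$ is \textit{K-injective} if $\Hom_{\K(\ca)}(Z,I)=0$ for every
acyclic $Z$, and it is \textit{dg-injective} if in addition its terms are
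injective. By Lemma~\ref{category}, the class of all objects and the class of
injective objects form a complete hereditary cotorsion pair in $\ca$. One of
the two pairs that it induces on $\Ch(\ca)$, in the sense of \cite{Gil},
consists of the acyclic complexes and the dg-injective complexes.

\begin{corollary}\label{noresolution}
The complex $Y$ is not isomorphic in $\D(\ca)$ to a complex of injectives. The
pair formed by the acyclic complexes and the dg-injective complexes is not a
complete cotorsion pair in $\Ch(\ca)$.
\end{corollary}

\begin{proof}
The first claim is immediate from Lemma~\ref{count}. Completeness would provide
an exact sequence $0\to Y\to I\to Z\to0$ with $I$ dg-injective and $Z$ acyclic,
contradicting the first claim.
\end{proof}

We turn to the size of the Hom-groups in $\D(\ca)$. They are $k$-vector spaces,
possibly large ones. Every morphism $X\la X'$ in $\D(\ca)$ can be written as
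$t^{-1}f$, where $f\colon X\la M$ is a chain map and $t\colon X'\la M$ is a
quasi-isomorphism. For any complex $M$ we have $\Hom_{\K(\ca)}(k,M)=H^0(sM)$.

In the next lemma, the extensions of $k$ obtained from (\ref{basic}) play the
part that Freyd's extensions play in \cite{CN}.

\begin{lemma}\label{key}
Let $X$ be a complex of trivial objects, and let $Q$ be a small subspace of
$\Hom_{\D(\ca)}(k,X)$. Then there is an injective linear map
\[
\theta\colon GQ\la\Hom_{\D(\ca)}(k,\Sigma X).
\]
\end{lemma}

\begin{proof}
For an element $v$ of a trivial object $V$, let $\hat v\colon k\la V$ be the
morphism sending $1$ to $v$. We regard $Q$ as a trivial object, and we first
construct a morphism $e\colon Q\la X$ in $\D(\ca)$ such that
\begin{equation}\label{evaluation}
e\circ\hat q=q\qquad\text{for all }q\in Q.
\end{equation}
Choose a basis $(q_i)$ of $Q$ and write $q_i=t_i^{-1}f_i$, with
$t_i\colon X\la M_i$ a quasi-isomorphism. Form triangles
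$Z_i\to X\to M_i\to\Sigma Z_i$ in $\K(\ca)$, and let $r\colon X\la L$ be the map
to the cone of $\bigoplus Z_i\la X$. Coproducts in $\ca$ are exact, so $r$ is a
quasi-isomorphism. It factors in $\K(\ca)$ through each $t_i$, and hence
$q_i=r^{-1}g_i$ for some chain maps $g_i\colon k\la L$. These assemble to a
chain map $g\colon Q\la L$. The morphism $e=r^{-1}g$ satisfies
(\ref{evaluation}) on the basis, and so on all of $Q$.

Let $\delta\colon GQ\la\Sigma Q$ be the connecting morphism in $\D(\ca)$ of the
sequence (\ref{basic}) for $V=Q$. We define
\[
\theta(u)=\Sigma e\circ\delta\circ\hat u ,
\]
which is linear in $u$. Suppose that $u\neq0$ and $\theta(u)=0$. The subobject
$N=Q\oplus ku$ of $J(Q)$ fits in an exact sequence
\[
0\la Q\stackrel{j}{\la}N\la k\la0 ,
\]
and $c_N(0,u)=G(j)(u)$. This sequence is the pullback of (\ref{basic}) along
$\hat u$, so its connecting morphism is $\delta\circ\hat u$. Since
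$\theta(u)=0$, the morphism $e$ extends along $j$ in $\D(\ca)$. Thus there are a
quasi-isomorphism $t\colon X\la M$ and a chain map $f\colon N\la M$ with
$e=t^{-1}fj$.

As $Q$ is trivial, $fj$ takes values in the cocycles of $sM$. It therefore
induces a linear map
\[
\varphi\colon Q\la H^0(sM).
\]
If $\varphi(q)=0$, then $fj\hat q$ is null-homotopic, and
$q=e\hat q=t^{-1}fj\hat q=0$ by (\ref{evaluation}). So $\varphi$ is injective,
and hence so is $G\varphi$.

Now consider the cocycle $f(0,u)\in M^0$. Since $t$ is a quasi-isomorphism, we
can write
\[
f(0,u)=t(x)+d(m)\qquad\text{with }x\in X^0,\ m\in M^{-1}.
\]
Apply the structure map of $M^0$ to this equation. The left side becomes
$G(fj)(u)$. On the right, $t(x)$ is killed because $X^0$ is trivial. We get
\[
G(fj)(u)=G(d)\big(c_{M^{-1}}(m)\big),
\]
and $c_{M^{-1}}(m)$ lies in $G(sM^{-1})$ by (\ref{image}). Thus $G(fj)(u)$ is a
coboundary in the complex $G(sM)$. But its class in
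$H^0(G(sM))=GH^0(sM)$ is $G(\varphi)(u)$, which is nonzero. This contradiction
shows that $\theta$ is injective.
\end{proof}

The last step is an appeal to Cantor's theorem, of the kind used with Lambek's
lemma \cite{Lam} to show that a functor has no initial algebra.

\begin{corollary}\label{large}
The morphisms $k\la Y$ in $\D(\ca)$ form a proper class.
\end{corollary}

\begin{proof}
Suppose that $Q=\Hom_{\D(\ca)}(k,Y)$ is small. From $Y\cong W\oplus\Sigma Y$ we
obtain
\[
Q\cong W\oplus\Hom_{\D(\ca)}(k,\Sigma Y).
\]
By Lemma~\ref{key}, the space $Q$ contains a copy of $W\oplus GQ$. So $Q$ is
infinite-dimensional and $\dim Q\ge\dim GQ$, contrary to (\ref{growth}).
\end{proof}

The conclusion also holds if $W$ is replaced by $k$, since no small vector
space $Q$ contains a copy of $k\oplus GQ$. Note too that $k$ and $Y$ lie in the
full subcategory $\D^-(\ca)$, which therefore does not have small Hom-sets.

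A \textit{Bousfield localization} with respect to the acyclic complexes is a
right adjoint to the quotient functor $\K(\ca)\la\D(\ca)$, and a
\textit{colocalization} is a left adjoint. We can now argue as in \cite{CN}.

\begin{corollary}\label{nomodel}
The complex $Y$ is not isomorphic in $\D(\ca)$ to a K-injective complex, and the
quotient functor $\K(\ca)\la\D(\ca)$ has no adjoint on either side. There is no
model structure on $\Ch(\ca)$ whose weak equivalences are the
quasi-isomorphisms.
\end{corollary}

\begin{proof}
If $Y$ were isomorphic to a K-injective complex $I$, then
$\Hom_{\D(\ca)}(k,Y)$ would be isomorphic to the small group
$\Hom_{\K(\ca)}(k,I)$. An adjoint on either side would likewise identify it with
a Hom-group of $\K(\ca)$. Finally, the localization of a model category at its
weak equivalences has small Hom-sets \cite[Theorem~1.2.10]{Hov}, and the
localization of $\Ch(\ca)$ at the quasi-isomorphisms is $\D(\ca)$. In each case
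we contradict Corollary~\ref{large}.
\end{proof}

By the results quoted in the Introduction, it follows that $\ca$ has no
generator and that its products have infinite cohomological dimension. The
category $\ca\op$ is bicomplete and has a projective generator, and its derived
category is $\D(\ca)\op$. Hence the model structure of \cite{CH} need not exist,
even for the projective class of all projective objects. For the same reason,
local presentability cannot be weakened to bicompleteness in either of the two
results of \cite{PS} quoted above.

Let $\ct$ be a triangulated category with coproducts. It is \textit{generated}
by an object if no proper localizing subcategory contains that object. It
\textit{satisfies Brown representability} if every cohomological functor from
$\ct$ to abelian groups that turns coproducts into products is representable.
The category $\K(\ca)$ has products, computed degreewise. Let $\cc$ be its
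smallest strictly full triangulated subcategory that contains $E$ and is closed
under products.

\begin{corollary}\label{brown}
The triangulated category $\ct=\cc\op$ has small Hom-sets and coproducts, and it
is generated by the object $E$. It does not satisfy Brown representability.
\end{corollary}

\begin{proof}
The first sentence holds by the definition of $\cc$. The complexes that are
homotopy equivalent to complexes of injectives form a triangulated subcategory
of $\K(\ca)$ which contains $E$ and is closed under products. So every object
of $\cc$ is of this kind. By (\ref{adjunction}), for every complex $X$ there are
natural isomorphisms
\begin{equation}\label{dual}
\Hom_{\K(\ca)}(X,\Sigma^nE)\cong H^{-n}(X)^* .
\end{equation}

The restriction of $\Hom_{\K(\ca)}(Y,-)$ to $\cc$ is a cohomological functor on
$\ct$ that turns coproducts into products. Suppose that it is represented by
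$X\in\cc$. The universal element is a map $Y\la X$ which becomes bijective on
applying $\Hom_{\K(\ca)}(-,\Sigma^nE)$, for every $n$. A linear map with
bijective dual is bijective, so $Y\la X$ is a quasi-isomorphism by
(\ref{dual}). This contradicts Corollary~\ref{noresolution}.
\end{proof}

The failure can be seen in a more concrete way: the category $\ct$ does not have
countable products. To see this, note first that $\cc$ is closed under direct
summands, by the dual of \cite[Proposition~1.6.8]{Nee}. It therefore contains
all injective objects of $\ca$, and hence all bounded complexes of them. Let $I$
be an injective resolution of $W$, and let $I^{\le m}$ be the quotient of $I$
obtained by discarding the terms in degrees above $m$. The sequence
\[
0\la I\la\prod_{m\ge0}I^{\le m}
\xrightarrow{\ 1-\mathrm{shift}\ }\prod_{m\ge0}I^{\le m}\la0
\]
is split exact in each degree, so $I$ belongs to $\cc$.

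Suppose that the objects $\Sigma^nI$, for $n\ge0$, had a coproduct $X$ in $\cc$.
Mapping into $\Sigma^mE$ and using (\ref{dual}), we would find that the canonical
map
\[
W=H^{-m}(\Sigma^mI)\la H^{-m}(X)
\]
has bijective dual for every $m\ge0$. Then $\dim H^n(X)=\aleph_0$ for all
$n\le0$. Since $X$ is homotopy equivalent to a complex of injectives, this is
excluded by Lemma~\ref{count}.

\begin{thebibliography}{99}

\bibitem{AJS}
L.~Alonso Tarr\'\i o, A.~Jerem\'\i as L\'opez, and M.~J. Souto Salorio,
\emph{Localization in categories of complexes and unbounded resolutions},
Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem{BN}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{CN}
C.~Casacuberta and A.~Neeman, \emph{Brown representability does not come for
free}, Math. Res. Lett. \textbf{16} (2009), 1--5.

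\bibitem{CNPS}
W.~Chach\'olski, A.~Neeman, W.~Pitsch, and J.~Scherer, \emph{Relative
homological algebra via truncations}, Doc. Math. \textbf{23} (2018), 895--937.

\bibitem{CH}
J.~D. Christensen and M.~Hovey, \emph{Quillen model structures for relative
homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002),
261--293.

\bibitem{FGR}
R.~M. Fossum, P.~A. Griffith, and I.~Reiten, \emph{Trivial extensions of abelian
categories}, Lecture Notes in Math., vol.~456, Springer, 1975.

\bibitem{Fra}
J.~Franke, \emph{On the Brown representability theorem for triangulated
categories}, Topology \textbf{40} (2001), 667--680.

\bibitem{Fre}
P.~Freyd, \emph{Abelian categories}, Harper \& Row, 1964.

\bibitem{Gil}
J.~Gillespie, \emph{The flat model structure on $\mathrm{Ch}(R)$},
Trans. Amer. Math. Soc. \textbf{356} (2004), 3369--3390.

\bibitem{HPSV}
D.~Herbera, W.~Pitsch, M.~Saor\'\i n, and S.~Virili, \emph{A poisonous example to
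explicit resolutions of unbounded complexes}, preprint, 2024.

\bibitem{Hov}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63,
Amer. Math. Soc., 1999.

\bibitem{HPS}
M.~Hovey, J.~H. Palmieri, and N.~P. Strickland, \emph{Axiomatic stable homotopy
theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem{Kra}
H.~Krause, \emph{A Brown representability theorem via coherent functors},
Topology \textbf{41} (2002), 853--861.

\bibitem{Lam}
J.~Lambek, \emph{A fixpoint theorem for complete categories},
Math. Z. \textbf{103} (1968), 151--161.

\bibitem{MS}
G.~C. Modoi and J.~\v S\v tov\'\i\v cek, \emph{Brown representability often fails
for homotopy categories of complexes}, J. K-Theory \textbf{9} (2012), 151--160.

\bibitem{Nee}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol.~148,
Princeton Univ. Press, 2001.

\bibitem{PS}
L.~Positselski and J.~\v S\v tov\'\i\v cek, \emph{Derived, coderived, and
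contraderived categories of locally presentable abelian categories},
J. Pure Appl. Algebra \textbf{226} (2022), 106883.

\bibitem{Ser}
C.~Serp\'e, \emph{Resolution of unbounded complexes in Grothendieck categories},
J. Pure Appl. Algebra \textbf{177} (2003), 103--112.

\bibitem{Spa}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes},
Compositio Math. \textbf{65} (1988), 121--154.

\bibitem{YD}
X.~Yang and N.~Ding, \emph{On a question of Gillespie},
Forum Math. \textbf{27} (2015), 3205--3231.

\end{thebibliography}

\end{document}
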